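\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Detecting non-torsion Ceresa classes with two transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

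\begin{document}

\begin{abstract}
The $\ell$-adic Ceresa class of a curve over a number field is the image of its Ceresa cycle in Galois cohomology. Ellenberg, Logan and Srinivasan proved that if this class has infinite order and the Galois action on the Tate module has open image in $\GSp$, then the Frobenius shadows of the reductions of the curve have orders divisible by arbitrarily high powers of $\ell$. Their certification algorithm therefore terminates. We give a short proof in which two transvections and a scalar matrix replace the appeal to a theorem of Hain and Matsumoto. It also covers the previously excluded primes $\ell=2,3$.
\end{abstract}

\maketitle

\section{Introduction}

A curve $X$ embedded in its Jacobian has the same homology class as its image under $-1$, and the difference of the two is called the Ceresa cycle. For a very general curve of genus at least $3$, Ceresa \cite{Cer} showed that this cycle is not algebraically trivial. It is torsion in the Chow group exactly when the modified diagonal cycle of Gross and Schoen \cite{GS} on $X^3$ is torsion \cite[Theorem~1.5.5]{Zha}, and we work with the latter.

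For an individual curve over a number field, one way to prove nonvanishing is to reduce modulo a prime and intersect with the graph of Frobenius. This method originates with Bloch \cite{Blo} and Buhler, Schoen and Top \cite{BST}. Ellenberg, Logan and Srinivasan \cite{ELS} made it into a general algorithm. At a good prime with residue field $\ff_q$ they compute the \emph{Frobenius shadow}, the divisor class
\[
(2g-2)\sum_{x\in X(\ff_q)}x\;-\;|X(\ff_q)|\,K_X ,
\]
and a shadow of sufficiently large order certifies that the cycle is not torsion. Shadows of other correspondences have since been applied to modular curves \cite{LR} and to covers of curves \cite{BDDS}. Shnidman and Sweeting \cite{SSa,SSb} have developed a complementary method at primes of bad reduction.

The purpose of this paper is to simplify the proof of the main theorem of \cite{ELS} (Theorem~3.7 there). That theorem concerns a curve of genus $g\ge3$ and a prime $\ell>3$ for which the Galois image has finite index in $\GSp_{2g}(\zz_\ell)$. It says that if the $\ell$-adic modified diagonal class at a canonical base point is not torsion, then every power of $\ell$ divides the order of some Frobenius shadow. We prove this for all $\ell$ in Theorem~\ref{T:main}. Besides basic \'etale cohomology, we use only the functoriality of the Abel--Jacobi map and the Chebotarev density theorem.

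The proof in \cite{ELS}, the only earlier one known to us, depends on a large image statement for the class itself. Write $T$ for the Tate module and $\rho$ for the Galois representation on it. One first shows that the class takes values in the primitive part of $\wedge^3T(-1)$. One then applies the work of Hain and Matsumoto on Galois actions on fundamental groups \cite[Theorem~10.6]{HM} to see that its restriction to $\ker\rho$ has open image there. This supplies a Galois element with a prescribed value, against which a suitable symplectic matrix is constructed.

Our main observation is that no such statement is needed, because \emph{every} nonzero alternating trilinear form on $T$, primitive or not, is detected by a product of at most two transvections. The shadow of a Galois element depends linearly on the matrix by which it acts, and if $A,B$ are transvections along non-orthogonal vectors $u,v$, then $(B-1)(A-1)$ is a nonzero multiple of $u\otimes v$. Bounded shadows therefore force the class to vanish on $\ker\rho$, and a scalar matrix then shows that it is torsion.

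We keep three ideas from \cite{ELS}, whose authors credit Venkatesh with key insights: attaching a shadow to an arbitrary Galois element, comparing $\sigma$ with $\tau\sigma$ for $\tau\in\ker\rho$, and concluding by Chebotarev. The material of \S\ref{S:prelim} is also known \cite{GS,ELS}, and we include proofs to be self-contained. The argument with a scalar matrix is Sah's lemma \cite{Sah}. It is standard in Kummer theory \cite{Rib}, and scalars are used in \cite[\S4]{SSb} to bound the torsion order of the same class. Passing from a group of matrices to its linear span is a familiar step in recovering a representation from its trace, as in \cite{Car}.

\section*{Notation}
Fields are perfect, and varieties are smooth, projective and geometrically integral. For a variety $W$ over a field $L$, we write $\overline W$ for its base change to $\overline L$ and $\CH^r(W)_0$ for the Chow group of homologically trivial cycles of codimension $r$. Cohomology of varieties is \'etale, and cohomology of the absolute Galois group $G_L$ is continuous. Projections from a product are denoted $\pi_i$ and $\pi_{ij}$. We fix a prime $\ell$ and a generator of $\zz_\ell(1)$, so that a Tate twist alters only the Galois action.

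Let $K$ be a number field and $\p$ a prime of $K$ with residue field $\ff_q$. A \defi{Frobenius element} at $\p$ is any element of a decomposition group above $\p$ in $G_K$ that induces $x\mapsto x^q$ on $\overline{\ff}_q$. By the Chebotarev density theorem, each nonempty open subset of $G_K$ contains a Frobenius element at $\p$ for all $\p$ in a set of positive density.

\section{Preliminaries}\label{S:prelim}

We use the conventions of \cite[\S2]{ELS}. Let $X$ be a curve of genus $g\geq2$ over a field $L$.

\begin{defin}
Let $c\in X(\overline L)$. For nonempty $I\subset\{1,2,3\}$, let $\Delta_{I,c}$ be the image of the map $\Xbar\to\Xbar^3$ whose coordinates in $I$ are the identity and whose other coordinates are constant with value $c$. Put
\begin{equation}\label{E:Delta}
\Delta_c=\Delta_{123,c}-\Delta_{12,c}-\Delta_{13,c}-\Delta_{23,c}+\Delta_{1,c}+\Delta_{2,c}+\Delta_{3,c}.
\end{equation}
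For an $L$-rational divisor $b=\sum a_ic_i$ of degree $1$, the \defi{modified diagonal cycle} is $\Delta_b=\sum a_i\Delta_{c_i}$. It is defined over $L$ and homologically trivial \cite{GS}. If $(2g-2)b$ is linearly equivalent to $K_X$, then $b$ is a \defi{canonical base point}. One exists over some finite extension of $L$.
\end{defin}

\begin{defin}
Suppose $L=\ff_q$, and write $X(\ff_q)$ also for the sum of the rational points of $X$. The \defi{$b$-pointed Frobenius shadow} and the \defi{Frobenius shadow} are the elements
\[
\Sh(X,b)=X(\ff_q)-|X(\ff_q)|\,b,\qquad \Sh(X)=(2g-2)X(\ff_q)-|X(\ff_q)|\,K_X
\]
of $\Pic^0(X)$. For a canonical base point, $\Sh(X)=(2g-2)\Sh(X,b)$.
\end{defin}

\subsection{The modified diagonal class and its contractions}

For a variety $W$ over a field $L$ of characteristic different from $\ell$, let
\[
\Sigma_W\colon \CH^r(W)_0\to H^1\bigl(G_L,H^{2r-1}(\overline W,\zz_\ell(r))\bigr)
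\]
be the $\ell$-adic Abel--Jacobi homomorphism \cite[\S1]{Blo}. We need it only for powers of a curve, whose cohomology is torsion-free, and we use two standard properties \cite[Proposition~1.9]{BST}.
\begin{itemize}
\item[(AJ1)] The maps $\Sigma_W$ commute with the action of correspondences defined over $L$.
\item[(AJ2)] Let $L$ be a number field, $\p\nmid\ell$ a prime at which $W$ has good reduction $W_\p$, and $D$ a decomposition group above $\p$. Identify the cohomology of $\overline W$ and $\overline{W_\p}$ by smooth and proper base change. If $Z$ specializes to $Z_\p$, then $\Sigma_W(Z)|_D$ is the inflation of $\Sigma_{W_\p}(Z_\p)$.
\end{itemize}

From now on $X$ is defined over a number field $K$. For a $K$-rational divisor $b$ of degree $1$, the \defi{modified diagonal class} is $\nu_\ell(X,b)=\Sigma_{X^3}(\Delta_b)$.

\begin{notation}
Let $T=H^1(\Xbar,\zz_\ell(1))=T_\ell\Pic^0(\Xbar)\cong H_1(\Xbar,\zz_\ell)$, with its perfect alternating pairing $\langle x,y\rangle=\int x\cup y$. Let $\rho\colon G_K\to\GSp(T)$ be the Galois action. Its similitude character is the cyclotomic character. Let
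\[
M=T^{\otimes3}(-1)\subset H^3(\Xbar^3,\zz_\ell(2))
\]
be the K\"unneth summand of type $(1,1,1)$. If $\rho(\sigma)$ is a scalar $\lambda$, then $\sigma$ acts on $M$ by $\lambda^3\lambda^{-2}=\lambda$. In particular $\ker\rho$ acts trivially on $M$.
\end{notation}

Poincar\'e duality identifies $M$ with the module of trilinear forms on $T$, by
\[
m(u,v,w)=\int m\cup\pi_1^*u\cup\pi_2^*v\cup\pi_3^*w .
\]
It also identifies $T\otimes T$ with $\End(T)$, sending $u\otimes v$ to the operator $E_{u,v}\colon x\mapsto\langle x,u\rangle v$. There is thus a unique bilinear \defi{contraction} $M\times\End(T)\to T$, written $(m,A)\mapsto m[A]$, such that
\begin{equation}\label{E:contract}
\langle m[E_{u,v}],w\rangle=m(u,v,w).
\end{equation}
If $\gamma\in H^2(\Xbar^2,\zz_\ell(1))$ induces the endomorphism $A\colon x\mapsto\pi_{2*}(\pi_1^*x\cup\gamma)$ of $T$, then
\begin{equation}\label{E:geom}
\pi_{3*}(m\cup\pi_{12}^*\gamma)=m[A].
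\end{equation}
Indeed, for $\gamma=\pi_1^*u\cup\pi_2^*v$ we have $A=E_{u,v}$ and this is the projection formula, while for $\gamma$ of K\"unneth type $(2,0)$ or $(0,2)$ both sides vanish.

\begin{lem}\label{L:alt}
The class $\nu_\ell(X,b)$ is represented by a continuous cocycle $\zeta\colon G_K\to M$. For $\tau\in\ker\rho$, the trilinear form $\zeta(\tau)$ is alternating.
\end{lem}

\begin{proof}
Under $\pi_{12*}$, the last term of \eqref{E:Delta} vanishes and the others cancel in pairs. On cohomology, $\pi_{12*}$ is injective on the sum of the K\"unneth summands of type $(i,j,2)$ and kills the rest. By (AJ1), the components of $\nu_\ell(X,b)$ of type $(i,j,2)$ vanish. The same holds with the $2$ in either of the other positions, which leaves only $M$.

Permuting the factors of $X^3$ fixes $\Delta_b$, so by (AJ1) it changes $\zeta$ by a coboundary. Coboundaries vanish on $\ker\rho$, so $\zeta(\tau)$ is invariant under these permutations. Since classes of degree $1$ anticommute, the corresponding form is antisymmetric. It is then alternating, as $\zz_\ell$ is torsion-free.
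\end{proof}

We fix such a cocycle $\zeta$.

\begin{lem}\label{L:shadow}
Let $\p\nmid\ell$ be a prime of good reduction and $\sigma$ a Frobenius element at $\p$. There is a homomorphism $\Pic^0(X_\p)\to T/(\sigma-1)T$ that takes $\Sh(X_\p,b_\p)$ to the class of $\zeta(\sigma)[\rho(\sigma)]$.
\end{lem}

\begin{proof}
Write $Y=X_\p$, a curve over $\ff_q$. Let $F$ be its $q$-power Frobenius endomorphism and $\Gamma\subset Y^2$ the graph of $F$, which meets the diagonal transversally in $Y(\ff_q)$. Consider the correspondence
\[
\Phi\colon\CH^2(Y^3)\to\Pic(Y),\qquad \Phi(Z)=\pi_{3*}(Z\cdot\pi_{12}^*\Gamma).
\]
We may compute it over $\overline{\ff}_q$, since $\Pic(Y)$ injects into $\Pic(\overline Y)$. By the projection formula, $\Phi$ takes the image of an embedding $(j_1,j_2,j_3)\colon\overline Y\to\overline Y^3$ to $j_{3*}(j_1,j_2)^*\Gamma$. Applying this to the seven terms of \eqref{E:Delta} in order gives
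\[
\Phi(\Delta_c)=Y(\ff_q)-|Y(\ff_q)|\,c-F^*c-F_*c+qc+c+0 .
\]
As $b_\p$ is rational, $F_*b_\p=b_\p$ and $F^*b_\p=qb_\p$. Hence $\Phi(\Delta_{b_\p})=\Sh(Y,b_\p)$.

The correspondence $\Gamma$ acts on $T=T_\ell\Pic^0(\overline Y)$ by $F_*$. This is $\rho(\sigma)$, because $F$ and $\sigma$ agree on $Y(\overline{\ff}_q)$. By \eqref{E:geom}, $\Phi$ acts on $M$ by $m\mapsto m[\rho(\sigma)]$. Let $D$ be the decomposition group from which $\sigma$ was chosen. Since $\Delta_b$ specializes to $\Delta_{b_\p}$, (AJ1) and (AJ2) show that the inflation of $\Sigma_Y(\Sh(Y,b_\p))$ to $D$ is represented by $\delta\mapsto\zeta(\delta)[\rho(\sigma)]$. Now compose with the homomorphism $H^1(D,T)\to T/(\sigma-1)T$ that evaluates a cocycle at $\sigma$.
\end{proof}

\section{Detecting non-torsion modified diagonal classes}

\subsection{The certificate}\label{S:cert}
For a good prime $\p_0\nmid\ell$, let $N_{\p_0}$ be the determinant of $\Frob_{\p_0}-1$ on $H^3(\Xbar^3,\qq_\ell(2))$. It is nonzero because this representation has weight $-1$. Algorithm~3.5 of \cite{ELS} examines a finite set of good primes. It certifies that the modified diagonal cycle has infinite order as soon as this set contains primes $\p_0,\p\nmid\ell$ for which the order of $\Sh(X_\p)$ has larger $\ell$-adic valuation than $N_{\p_0}$. Fixing $\p_0$ and taking $k>\ord_\ell N_{\p_0}$ in the theorem below shows that, under its hypotheses, this eventually happens.

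\subsection{Transvections and Chebotarev}

\begin{thm}[{\cite[Theorem~3.7]{ELS} for $g\ge3$ and $\ell>3$}]\label{T:main}
Let $X$ be a curve of genus $g\ge2$ over a number field $K$, with a canonical base point $b$ defined over a finite extension $K'$. Let $\ell$ be any prime such that $\rho(G_K)$ has finite index in $\GSp(T)$ and $\nu_\ell(X_{K'},b)$ has infinite order. Given $k\ge0$, there are primes $\p\nmid\ell$ of $K$ of good reduction for which $\ell^k$ divides the order of $\Sh(X_\p)$. These primes have positive lower density.
\end{thm}

We first work with a $K$-rational divisor $b$ of degree $1$. Lemma~\ref{L:shadow} places the shadow in a quotient of $T$ that varies with $\sigma$. To avoid comparing these quotients, we pair with a fixed vector and obtain a function from $G_K$ to $\zz_\ell$. Proposition~\ref{P:key} finds a suitable nonzero value of this function, and Chebotarev's theorem approximates it by values at Frobenius elements.

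\begin{defin}
For $w\in T$ and $\sigma\in G_K$, put
\[
s_w(\sigma)=\bigl\langle\,\zeta(\sigma)[\rho(\sigma)],\,w\,\bigr\rangle\in\zz_\ell .
\]
Let $G_w\subset G_K$ be the subgroup of those $\sigma$ with $\langle\sigma x,w\rangle=\langle x,w\rangle$ for all $x\in T$.
\end{defin}

\begin{prop}\label{P:key}
Suppose that $\rho(G_K)$ has finite index in $\GSp(T)$. If $s_w$ vanishes on $G_w$ for every $w\in T$, then $\nu_\ell(X,b)$ is torsion.
\end{prop}

\begin{proof}
The image of $\rho$ is closed and of finite index, hence open. Choose a power $t>1$ of $\ell$ such that it contains every element of $\GSp(T)$ congruent to $1$ modulo $t$.

Let $\tau\in\ker\rho$ and $m=\zeta(\tau)$. We claim that $m=0$. For $\sigma\in G_w$ we have $\tau\sigma\in G_w$, $\rho(\tau\sigma)=\rho(\sigma)$ and $\zeta(\tau\sigma)=m+\zeta(\sigma)$. Therefore
\[
\langle m[\rho(\sigma)],w\rangle=s_w(\tau\sigma)-s_w(\sigma)=0,
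\]
and the linear form $\langle m[\,\cdot\,],w\rangle$ vanishes on the span of $\rho(G_w)$ in $\End(T)$. If $u$ and $v$ are orthogonal to $w$, then the symplectic transvections $A=1+tE_{u,u}$ and $B=1+tE_{v,v}$ lie in $\rho(G_w)$, and
\[
BA-B-A+1=t^2\langle u,v\rangle E_{u,v}.
\]
By \eqref{E:contract}, it follows that
\begin{equation}\label{E:vanish}
\langle u,v\rangle\, m(u,v,w)=0\qquad\text{whenever }u,v\perp w .
\end{equation}
By Lemma~\ref{L:alt}, $m$ is alternating, so it suffices to evaluate it on three distinct members $u,v,w$ of a symplectic basis, in any order. They include at most one dual pair, so we may assume $u,v\perp w$. If $\langle u,v\rangle\ne0$, then \eqref{E:vanish} gives $m(u,v,w)=0$. Otherwise let $u'$ be the basis vector dual to $u$. It is orthogonal to $w$ because $w\neq u$, and \eqref{E:vanish} gives
\[
m(u,v,w)=m(u,v+u',w)-m(u,u',w)=0 .
\]
This proves the claim.

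Now choose $z\in G_K$ with $\rho(z)=1+t$, so that $z$ acts on $M$ by $1+t$. For any $\sigma\in G_K$ we have $z\sigma=\tau\sigma z$ with $\tau\in\ker\rho$, so $\zeta(z\sigma)=\zeta(\sigma z)$ by the claim. Expanding both sides,
\[
\zeta(z)+(1+t)\zeta(\sigma)=\zeta(\sigma)+\sigma\zeta(z).
\]
Thus $t\zeta$ is the coboundary $\sigma\mapsto(\sigma-1)\zeta(z)$, and $t\,\nu_\ell(X,b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose first that $K'=K$. By Proposition~\ref{P:key}, there are $w\in T$ and $\sigma_0\in G_w$ such that $a=(2g-2)s_w(\sigma_0)$ is nonzero. Put $n=k+\ord_\ell a$. The conditions
\[
\rho(\sigma)\equiv\rho(\sigma_0),\qquad \zeta(\sigma)\equiv\zeta(\sigma_0)\pmod{\ell^n}
\]
define an open neighborhood of $\sigma_0$. By Chebotarev's theorem, it contains a Frobenius element $\sigma$ at $\p$ for a positive density set of good primes $\p\nmid\ell$. Because $\sigma_0\in G_w$, the map $x\mapsto\langle x,w\rangle\bmod\ell^n$ kills $(\sigma-1)T$. Composing it with the map of Lemma~\ref{L:shadow} gives a homomorphism $\Pic^0(X_\p)\to\zz/\ell^n\zz$ under which
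\[
\Sh(X_\p)=(2g-2)\Sh(X_\p,b_\p)\;\longmapsto\;(2g-2)s_w(\sigma)\equiv a .
\]
The class of $a$ has order $\ell^k$, so $\ell^k$ divides the order of $\Sh(X_\p)$.

In general $\rho(G_{K'})$ still has finite index, so the argument applies over $K'$. The primes of $K'$ of residue degree greater than $1$ over $K$ have density zero, and we discard them, together with those above primes of bad reduction for $X$. Each remaining prime has the same norm and the same reduced curve as the prime of $K$ below it. At most $[K':K]$ of them lie over any one prime of $K$, and the theorem follows.
\end{proof}

\begin{rem}
We used that $b$ is canonical only to write $\Sh(X_\p)=(2g-2)\Sh(X_\p,b_\p)$. For an arbitrary $K$-rational divisor $b$ of degree $1$ with $\nu_\ell(X,b)$ of infinite order, the same proof with $a=s_w(\sigma_0)$ gives the conclusion of Theorem~\ref{T:main} for the pointed shadows $\Sh(X_\p,b_\p)$.
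\end{rem}

\end{document}
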